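# Dispersive healing and asymptotic stability of kink structures in atomic and optical media with competing interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a planar kink relaxes after a localized disturbance. The analysis covers a general class of competing nonlinearities, including the two- and three-dimensional extended Gross-Pitaevskii models and the cubic-quintic equation. Near the interface, the linearized perturbation is proved to converge to an explicit self-similar capillary wave. The interface displacement decays as $t^{-1/3}$ in two dimensions and as $P/(3\pi\mathcal T t)$ in three, where $P$ is the imparted momentum and $\mathcal T$ the surface tension. Both rates are sharp. The same law governs the full nonlinear equation over a time window that diverges as the disturbance weakens. In seven or more dimensions, the cubic-quintic kink is shown to be nonlinearly asymptotically stable for all times.

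***Introduction.*** Fronts separating two phases occur throughout optics, magnetism and ultracold matter, and their usefulness depends on whether they survive bending. Dark soliton stripes do not, since they snake and break up [1]. Media that are attractive at low density and repulsive at high density behave differently. Examples are quantum droplets, described by extended Gross-Pitaevskii equations (eGPEs) [2], and cubic-quintic (CQ) optical materials [3]. They support a kink that joins the vacuum to a self-bound liquid.

Mistakidis, Bougas, Katsimiga and Kevrekidis proved that no transverse Bogoliubov-de Gennes (BdG) mode of this kink grows exponentially [4]. Holmer, Kevrekidis and Pelinovsky then proved orbital stability in one dimension, and noted that it extends to transversely periodic perturbations [5]. Pinning by weak potentials, and the slowly decaying tail of the associated near-zero mode, were analyzed in Ref. [6]. These results do not decide whether a perturbation ever decays. Asymptotic stability is known for planar kinks of the $\phi^4$ model [7], whose radiation has a frequency gap. The present kink has no gap, and its translation mode is coupled to long sound waves. It is expected to carry capillary waves, or ripplons, with $\omega\propto k^{3/2}$, as found by hydrodynamic, matched-asymptotic and numerical methods for droplets and related superfluid surfaces [2,8].

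In this Letter we pass from spectral to asymptotic stability, in three steps. First, we find the large-time form of the linearized dynamics in two and three dimensions (2D, 3D), with an error bound. Second, we show that every finite-energy linear perturbation leaves the disturbed region. Third, we treat the nonlinear equation. All proofs are in the Supplemental Material (SM), and none relies on numerical input.

***Models and theoretical analysis.*** Consider

$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+f(|\Psi|^2)\Psi,\qquad (x,y)\in\mathbb R\times\mathbb R^n,\quad d=n+1. \tag{1}$$

We make two assumptions.

1. The function $f$ is smooth on $(0,\infty)$. For some $a_0>1/2$ and all $j\ge0$, $s^jf^{(j)}(s)=O(s^{a_0})$ as $s\to0$.
2. There are $\mu<0$ and $\rho>0$ such that $G(s)=\int_0^s(f-\mu)$ is positive on $(0,\rho)$, $G(\rho)=G'(\rho)=0$, and $c^2=\rho f'(\rho)>0$.

The kink is $e^{-i\mu t}\phi(x)$, where $\phi'=\sqrt{2G(\phi^2)}>0$, $\phi(-\infty)=0$ and $\phi(+\infty)=\sqrt\rho$. Its surface tension is $\mathcal T=\int\phi'^2dx$, and we set $\beta=\sqrt{\mathcal T/\rho}$. The three models of Ref. [4] satisfy both assumptions, with $\mu=f(\rho)$ and the following values.

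| Model | $f(s)$ | $\rho$ | $\mathcal T$ |
|---|---|---|---|
| 2D eGPE, $g>0$ | $gs\ln s$ | $e^{-1/2}$ | $\frac12\sqrt{g\rho^3}\int_0^1\sqrt{1-s+s\ln s}\,ds$ |
| CQ, $g_{CQ}>0$ | $-s+g_{CQ}s^2$ | $3/(4g_{CQ})$ | $\sqrt{g_{CQ}/24}\,\rho^2$ |
| 3D eGPE, $g_1<0$ | $g_1s+s^{3/2}$ | $(5g_1/6)^2$ | $\frac3{35}(1+\sqrt3)\sqrt{2/5}\,\rho^{7/4}$ |

Write $\Psi=e^{-i\mu t}(\phi+u+iv)$ and $w=(u,iv)^T$. Linearization gives

$$i\partial_tw=Aw,\qquad A=\sigma\left(\mathcal L-\tfrac12\nabla_y^2\right),\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathcal L=\mathrm{diag}(L_+,L_-), \tag{2}$$

where $L_-=-\frac12\partial_x^2+f(\phi^2)-\mu$ and $L_+=L_-+2\phi^2f'(\phi^2)$. Since $L_+\phi'=L_-\phi=0$ with $\phi,\phi'>0$, we have $\mathcal L\ge0$. This is the spectral stability argument of Ref. [4], and it is our starting point.

***Linear asymptotic stability of kinks in higher dimensions.*** Let $u_0,v_0\in C_c^\infty(\mathbb R^d)$ be the initial perturbation. To first order, it adds the particle number and normal momentum

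$$M=2\int\phi u_0\,dx\,dy,\qquad P=-2\int\phi'v_0\,dx\,dy .$$

With $k=|\mathbf k|$, define the oscillatory integrals

$$\mathcal S(t,y)=\int e^{i\mathbf k\cdot y}\,\frac{\sin(\beta k^{3/2}t)}{\beta k^{1/2}}\,\frac{d\mathbf k}{(2\pi)^n},\qquad \mathcal C(t,y)=\int e^{i\mathbf k\cdot y}\cos(\beta k^{3/2}t)\,\frac{d\mathbf k}{(2\pi)^n}. \tag{3}$$

These are the capillary versions of the classical Cauchy-Poisson solutions of incompressible hydrodynamics [9]. They are self-similar:

$$\mathcal S=t^{-(2n-1)/3}\mathcal S(1,y/t^{2/3}),\qquad \mathcal C=t^{-2n/3}\mathcal C(1,y/t^{2/3}).$$

**Theorem 1 (healing law).** *Let $d=2$ or $3$, and put*

$$h=(P\mathcal S-M\mathcal C)/\rho,\qquad \theta=-P\mathcal C/\rho .$$

*For all $D,\delta>0$ there is $C$ such that, for $t\ge1$, the solution of Eq. (2) obeys*

$$\sup_{|x|\le D,\ |y|\le Dt^{2/3}}\big|\,u+iv+h\phi'-i\theta\phi\,\big|\le C\,t^{-(2n+1)/3+\delta}. \tag{4}$$

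*For $d=3$, in addition, $\sup_{\mathbb R^3}|u+iv|\le Ct^{-1/3+\delta}$.*

Thus, in a zone that widens as $t^{2/3}$, the field is the linearization of a modulated kink $e^{i\theta}\phi(x-h)$. The modulation depends on the disturbance only through $P$ and $M$, and on the medium only through $\rho$ and $\mathcal T$. At any fixed $y$,

$$h=\frac{\Gamma(1/3)\,P}{3\pi(\rho\mathcal T^2t)^{1/3}}+O(t^{-2/3})\quad\text{(2D)},\qquad h=\frac{P}{3\pi\mathcal T\,t}+O(t^{-4/3})\quad\text{(3D)}. \tag{5}$$

The rates $t^{-1/3}$ and $t^{-1}$ are therefore attained whenever $P\ne0$. If $P=0$ and $M\neq0$, the exact rates are $t^{-2/3}$ and $t^{-4/3}$.

The proof also determines the entire BdG spectrum at small $k>0$. There is exactly one pair of eigenvalues $\pm\omega(k)$, with

$$\omega(k)=\beta k^{3/2}\,[1+O(k)]. \tag{6}$$

The rest of the spectrum is absolutely continuous, with no embedded eigenvalue or threshold resonance.

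Decay does not require localized data. Let $e(t,y)=\langle w,\mathcal Lw\rangle+\frac12\|\nabla_yw\|^2\ge0$, with products and norms taken in $L^2(dx)$. The energy $\int e\,dy$ is conserved. Finite-energy data are the completion of $C_c^\infty$ in the corresponding norm.

**Theorem 2.** *For every $d\ge2$, every $\delta>0$ and every finite-energy solution of Eq. (2),*
$$\int_{|y|\le t^{1-\delta}}e(t,y)\,dy\to0\qquad\text{as }t\to\infty .$$

***Nonlinear dynamics of the perturbed kink.*** The same estimates carry over to Eq. (1) as follows.

**Theorem 3.** *(a) Let $d=2$ or $3$, let $\Psi(0)=\phi+\alpha(u_0+iv_0)$ with $\alpha>0$, and let $u+iv$ be the linear solution of Theorem 1. There are $c_0,C>0$ such that $\Psi$ exists for $1+t\le c_0\alpha^{-1/3}$, and on this interval*

$$\sup_{\mathbb R^d}\big|e^{i\mu t}\Psi-\phi-\alpha(u+iv)\big|\le C\alpha^2(1+t)^4. \tag{7}$$

*(b) Let $d\ge7$ and let $f$ be a polynomial satisfying our assumptions, for instance the CQ nonlinearity. There is $s=s(d)$ with the following property. If $\|(1+|y|^2)(\Psi(0)-\phi)\|_{H^s}$ is small enough, then $\Psi$ exists for all $t\geq0$, the quantity $\sup_{\mathbb R^d}|e^{i\mu t}\Psi-\phi|$ stays small, and it tends to zero as $t\to\infty$.*

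By part (a), Eq. (5) describes the nonlinear evolution for $1\ll t\ll\alpha^{-3/13}$ in 2D and for $1\ll t\ll\alpha^{-1/5}$ in 3D. Part (b) needs no modulation, because the solution returns to the original kink with its original position and phase. To our knowledge, it is the first nonlinear asymptotic stability theorem for planar kinks of Eq. (1).

***Experimental implications.*** A weak localized phase imprint $\phi\to\phi e^{i\vartheta}$ near the surface has $M=0$ and $P=\int\phi^2\partial_x\vartheta\,dx\,dy$. In a 3D droplet medium, the product $t\,h(t)$ then approaches $P/(3\pi\mathcal T)$. This gives the surface tension without knowledge of the bulk density or the sound speed. In a CQ medium, $t$ is the propagation distance, and the edge of a flat-top beam should straighten according to the $t^{-1/3}$ law. The theorems concern unbounded lossless media, so we expect them to apply until losses or waves reflected from distant boundaries intervene.

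***Conclusions and future challenges.*** Planar kinks in media with competing interactions heal by radiating capillary waves, at rates fixed by the dimension alone. Nonlinear asymptotic stability for all times in the physical dimensions $d=2,3$ is not proved here. It would require control of resonant interactions among ripplons and phonons. Equation (4) identifies the linear decay on which such an analysis would rest.

---

# Supplemental Material

Throughout, $\varepsilon=k^2/2$, and $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Unlabelled norms are those of $L^2(dx)$. We set

$$A_\varepsilon=\sigma(\mathcal L+\varepsilon),\qquad U_\varepsilon(t)=e^{-itA_\varepsilon},\qquad H_z=\mathcal L-z\sigma,\qquad R(z,\zeta)=(H_z+\zeta)^{-1}.$$

Then $(A_\varepsilon-z)^{-1}=R(z,\varepsilon)\sigma$. Iterating the resolvent identity gives

$$R\sigma=-z^{-1}-z^{-2}A_\varepsilon+z^{-2}R\sigma A_\varepsilon^2. \tag{S1}$$

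For $\varepsilon>0$, the operator $A_\varepsilon$ is self-adjoint on $H^1(\mathbb R)$ with the inner product $\langle\cdot,(\mathcal L+\varepsilon)\cdot\rangle$. Indeed, it is unitarily equivalent to $(\mathcal L+\varepsilon)^{1/2}\sigma(\mathcal L+\varepsilon)^{1/2}$. Hence

$$\|U_\varepsilon(t)\|_{H^1\to H^1}\le C(k+k^{-1}). \tag{S2}$$

## I. Escape of waves with finite transverse wavenumber

We treat $\varepsilon$ as a second spectral parameter, an idea used for instability problems in Ref. [10]. It is made complex by an almost analytic extension [11].

**Lemma 1.** *Let $\Lambda\ge1$. Suppose that $\Phi(\varepsilon)$ vanishes for $\varepsilon\le1/\Lambda$, and that $\|\partial_\varepsilon^j\Phi\|_{H^l}\le C_{jlN}\Lambda^j(1+\varepsilon)^{-N}$ for all $j,l,N$. Then $I(t)=\int U_\varepsilon(t)\Phi(\varepsilon)\,d\varepsilon$ satisfies*
$$\|I(t)\|_{H^2}\le C_N\Lambda^{N+1}t^{-N}\qquad(t>0,\ N\ge1).$$

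*Proof.* Let $z=\xi+i\eta$ and $\zeta=\varepsilon-i\tau$, with $\xi,\varepsilon>0$, $\eta,\tau\ge0$ and $\eta+\tau>0$. Since $\sigma$ is Hermitian,

$$\operatorname{Im}\big[\bar z\langle w,(H_z+\zeta)w\rangle\big]=-\eta\langle w,(\mathcal L+\varepsilon)w\rangle-\xi\tau\|w\|^2 .$$

The adjoint obeys the conjugate identity. So $R$ exists and

$$\|R(z,\zeta)\|\le|z|/(\eta\varepsilon+\xi\tau). \tag{S3}$$

The Laplace transform of $I$ is $\hat I(z)=-i\int R(z,\varepsilon)\sigma\Phi\,d\varepsilon$, and $\partial_z^jR=j!(R\sigma)^jR$. Take $0<\eta\le1/(4\Lambda)$.

If $|\xi|\le1/(4\Lambda)$, then $\|R\|\le2\Lambda$ on the support of $\Phi$, because $\mathcal L+\varepsilon\ge1/\Lambda$ there.

If $\xi\ge1/(4\Lambda)$, set

$$\tilde\Phi(\varepsilon,\tau)=\chi(\Lambda\tau)\sum_{j\le N+1}\frac{(-i\tau)^j}{j!}\,\partial_\varepsilon^j\Phi .$$

Then $\|(\partial_\varepsilon-i\partial_\tau)\tilde\Phi\|\le C\Lambda^{N+2}\tau^{N+1}(1+\varepsilon)^{-2}$, with support in $\tau\le2/\Lambda$. Since $R$ is analytic in $\zeta$, integration by parts gives

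$$\int R(z,\varepsilon)\sigma\Phi\,d\varepsilon=-i\iint_{\tau>0}R(z,\varepsilon-i\tau)\,\sigma\,(\partial_\varepsilon-i\partial_\tau)\tilde\Phi\,d\varepsilon\,d\tau. \tag{S4}$$

Here $\|R\|\le2/\tau$ by Eq. (S3). Negative $\xi$ is handled with $\zeta=\varepsilon+i\tau$.

In all cases $\|\partial_z^j\hat I\|\le C\Lambda^{N+1}$ for $j\le N$. The function $A_\varepsilon^2\Phi$ satisfies the same hypotheses as $\Phi$, so Eq. (S1) improves this to $\|\partial_z^N\hat I\|\le C\Lambda^{N+1}(1+\xi^2)^{-1}$. Inverting the transform and letting $\eta\to0$ bounds $t^N\|I(t)\|$. The $H^2$ bound follows from $\mathcal LU_\varepsilon\Phi=\sigma U_\varepsilon A_\varepsilon\Phi-\varepsilon U_\varepsilon\Phi$. ∎

The right side of Eq. (S4) is continuous at $\eta=0$. The same formula applies to $R(\xi,\varepsilon-i\tau_0)$ with $\tau_0>0$. Comparing the two limits gives, for $\xi\neq0$,

$$\lim_{\eta\downarrow0}\int R(\xi+i\eta,\varepsilon)\Phi\,d\varepsilon=\lim_{\tau\downarrow0}\int R(\xi,\varepsilon-i\tau\operatorname{sgn}\xi)\Phi\,d\varepsilon. \tag{S5}$$

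Now let $w_0$ be Schwartz, with Fourier transform $\hat w_0(x,\mathbf k)$ in $y$, and let $k_1\le1$. Denote by $w^>$ the solution with data $[1-\chi(k/k_1)]\hat w_0$. In polar coordinates, $w^>(t,\cdot,y)$ has the form $I(t)$ with

$$\Phi=(2\pi)^{-n}[1-\chi(k/k_1)]\,k^{n-2}\int_{S^{n-1}}e^{ik\,\mathbf e\cdot y}\,\hat w_0(\cdot,k\mathbf e)\,d\mathbf e .$$

Since $\partial_\varepsilon=k^{-1}\partial_k$, Lemma 1 applies to $k_1\Phi$ and yields

$$\|w^>(t,\cdot,y)\|_{H^2}\le C_Nk_1^{-1}\Lambda^{N+1}t^{-N},\qquad \Lambda=2k_1^{-2}+|y|/k_1. \tag{S6}$$

*Proof of Theorem 2.* Suppose first that $\hat w_0\in C_c^\infty(\mathbb R\times(\mathbb R^n\setminus0))$. Apply Eq. (S6) with a fixed small $k_1$ to $w$ and to $\nabla_yw$. The energy in $|y|\le t^{1-\delta}$ then decays faster than any power of $t$. Such data are dense in $H^1$, hence in the energy space. Energy conservation and $e\ge0$ extend the conclusion to all finite-energy data. ∎

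## II. Absence of trapped modes in the phonon continuum

Write $\mathcal L=-\frac12\partial_x^2+Q(x)$. Let $Q_\infty=\mathrm{diag}(2c^2,0)$ for $x>0$ and $Q_\infty=-\mu\,\mathbb 1$ for $x<0$. Our assumptions provide $\gamma>0$ such that $Q-Q_\infty$, $\phi'$ and $\phi''$ are $O(e^{-3\gamma|x|})$.

For $|\operatorname{Im}z|<c^2/2$, define $K$ by $\frac12K^2=Q_\infty+\varepsilon-z\sigma$. It equals constant matrices $K_r$ and $K_l$ on the right and left half-lines. Their eigenvalues are $\kappa_{1,2}$ and $\kappa_{3,4}$, respectively, where

$$\kappa_{1,2}^2=2\big(\varepsilon+c^2\mp\sqrt{c^4+z^2}\big),\qquad \kappa_{3,4}^2=2(\varepsilon-\mu\mp z).$$

For $\operatorname{Im}z>0$ and $\varepsilon>0$, no $\kappa_j^2$ lies in $(-\infty,0]$, and we choose $\operatorname{Re}\kappa_j>0$. In the limit of real $z>0$, each of $\kappa_1,\kappa_3$ is either nonnegative or of the form $-ip_j$ with $p_j>0$. The second case occurs above the phonon threshold $\Omega=\sqrt{\varepsilon(\varepsilon+2c^2)}$ for $\kappa_1$, and above the particle threshold $\varepsilon-\mu$ for $\kappa_3$.

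For $a\in\mathbb C^2$ and $g\in L^2_\gamma=e^{-\gamma|x|}L^2$, put

$$w(x)=e^{-K|x|}a+\int_{xx'>0}K^{-1}\big(e^{-K|x-x'|}-e^{-K(|x|+|x'|)}\big)g(x')\,dx'. \tag{S7}$$

The kernel is entire in the $\kappa_j$. A direct calculation shows that $(H_z+\varepsilon)w=F+m\,\delta(x)$, where

$$(F,m)=\mathcal M(g,a):=\Big(g+(Q-Q_\infty)w,\ \ \tfrac12(K_l+K_r)a-\int e^{-K|x|}g\,dx\Big).$$

On $L^2_\gamma\oplus\mathbb C^2$, the operator $\mathcal M$ is the identity plus a compact operator. It is analytic in $z$ and the $\kappa_j$ for $\operatorname{Re}\kappa_j>-\gamma/2$.

For $\operatorname{Im}z>0$ and $\varepsilon>0$ we have $w\in H^1$, so $\mathcal M$ is injective and thus invertible. Then $RF$ is given by Eq. (S7) with $(g,a)=\mathcal M^{-1}(F,0)$. This formula continues $(RF)(x)$ analytically wherever $\mathcal M$ is invertible. Negative $z$ follows by conjugation with $\mathrm{diag}(1,-1)$, and $R(z-i0)$ by complex conjugation.

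The next lemma uses a sign argument in the spirit of Ref. [13].

**Lemma 2.** *If $\varepsilon\ge0$ and $z>\Omega$, then $\mathcal M$ is invertible at $z+i0$.*

*Proof.* An element of the kernel gives a solution of $(H_z+\varepsilon)w=0$ with $w$ and $w'$ bounded. The current $\operatorname{Im}(\bar w\cdot w')$ is constant. At $+\infty$ it equals $p_1|a_1|^2$, where $a_1$ is the amplitude of $e^{ip_1x}$. At $-\infty$ it equals $-p_3|a_3|^2$ if $z>\varepsilon-\mu$, and $0$ otherwise. Hence $a_1=0$ and $w\to0$ at $+\infty$.

Suppose $w\ne0$. By Levinson's theorem [12], up to a constant factor $w$ is real and

$$w=e^{-\kappa_2x}\Big[\Big(1,\ -\frac{z}{c^2+\sqrt{c^4+z^2}}\Big)^T+o(1)\Big]\qquad(x\to+\infty).$$

So $w=(u_1,-u_2)^T$ with $u_1,u_2>0$ for large $x$, and

$$L_+u_1=-\varepsilon u_1-zu_2,\qquad L_-u_2=-\varepsilon u_2-zu_1 .$$

The Wronskians $W_1=\phi''u_1-\phi'u_1'$ and $W_2=\phi'u_2-\phi u_2'$ vanish at $+\infty$. They satisfy $W_1'=2\phi'L_+u_1$ and $W_2'=2\phi L_-u_2$.

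On any half-line $(x_0,\infty)$ where $u_1,u_2>0$, both Wronskians are therefore positive and decreasing. Consequently $u_1/\phi'$ and $u_2/\phi$ are decreasing there, and neither can vanish at $x_0$. It follows that $u_1,u_2>0$ on $\mathbb R$ and $W_1(-\infty)>0$. But $w,w'$ are bounded and $\phi',\phi''\to0$, so $W_1(-\infty)=0$. This contradiction gives $w=0$, and then $g=0$ and $a=0$. ∎

At high frequency, invertibility is uniform. Let $\varepsilon\le1$, $\operatorname{Re}z\to\infty$ and $|\operatorname{Im}z|<c^2/2$. Then $\operatorname{Re}\kappa_j\ge-C|z|^{-1/2}$ and

$$K_l+K_r=2\sqrt{2z}\,\Big[-i\,\frac{1+\sigma}2+\frac{1-\sigma}2+o(1)\Big].$$

Solving the second component of $\mathcal M(g,a)=(F,0)$ for $a$ gives $|w(x)|\le C|z|^{-1/2}e^{\gamma|x|/2}\|g\|_{L^2_\gamma}$. The first component is then solved by a Neumann series. So $(RF)(x)$ is analytic and bounded in a half-strip, and Cauchy's estimates bound its derivatives.

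For $F\in C_c^\infty$ and $|x|\le D$, define the jump

$$\nu(z)=\big([R(z+i0,\varepsilon)-R(z-i0,\varepsilon)]\sigma F\big)(x).$$

Fix $z_0>0$, and take $k$ so small that $\Omega\le z_0/2$. By Lemma 2, compactness and the high-frequency bound, $\nu$ is continuous on $|z|\ge z_0$. Its only singularity comes from the square root $\kappa_3$, or from $\kappa_4$ when $z<0$. Equation (S1) gives $\nu[F]=z^{-2}\nu[A_\varepsilon^2F]$. Therefore, uniformly down to $k=0$,

$$|\partial_z^j\nu|\le\frac C{z^2}\Big(1+\big||z|-\varepsilon+\mu\big|^{1/2-j}\Big)\quad(j=1,2),\qquad|\nu|\le \frac C{z^2}. \tag{S8}$$

## III. Low-frequency resolvent and the ripplon

Near $z=\varepsilon=0$ we take $z$ and $\kappa=\kappa_1$ as independent variables, with

$$\varepsilon=\tfrac12\kappa^2+\sqrt{c^4+z^2}-c^2. \tag{S9}$$

Then $\mathcal M$ is analytic near $(z,\kappa)=(0,0)$. At that point its kernel corresponds to the bounded solutions of $\mathcal Lw=0$, which are spanned by $\psi_1=(\phi',0)^T$ and $\psi_2=(0,\phi)^T$. Its range is annihilated by the two functionals

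$$\ell_i(F,m)=\int\psi_i\cdot F\,dx+\psi_i(0)\cdot m .$$

This follows by integration by parts, because $w$ is bounded and $w'\to0$ at both ends.

We apply the Lyapunov-Schmidt reduction, as is standard for threshold expansions [14]. Choose real $F_1,F_2\in C_c^\infty$, with only a first and only a second component respectively, such that $\ell_i(F_j,0)=\delta_{ij}$. There are unique analytic families $w_j$ of the form (S7), and a $2\times2$ matrix $E(z,\kappa)$, such that

$$(H_z+\varepsilon)w_j=\sum_iE_{ij}F_i,\qquad w_j|_{x=0}=\psi_j(0).$$

At the origin, $w_j=\psi_j$ and $E=0$. Moreover,

$$R=R_{\rm reg}+\sum_{i,j}w_i\,(E^{-1})_{ij}\,\tilde\ell_j,$$

where $R_{\rm reg}$ and $\tilde\ell_j$ are analytic, and $\tilde\ell_j=\ell_j$ at the origin. The matrix $E$ is real for real $(z,\kappa)$. Conjugation by $\mathrm{diag}(1,-1)$ shows that its diagonal entries are even in $z$ and its off-diagonal entries are odd.

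Three computations determine $E$ to the order we need.

- For $z=0$ and $\kappa>0$, pairing with $\psi_1$ gives $E_{11}=\frac12\kappa^2\langle\psi_1,w_1\rangle=\frac12\mathcal T\kappa^2+O(\kappa^3)$.
- Likewise $E_{22}=\frac12\kappa^2\langle\psi_2,w_2\rangle$. By Eq. (S7), the second component of $w_2$ is $[\sqrt\rho+O(\kappa)]e^{-\kappa x}$ for $x>0$, up to a term that decays exponentially, uniformly in $\kappa$. Hence $E_{22}=\frac12\rho\kappa+O(\kappa^2)$.
- Differentiating in $z$ at the origin gives $\mathcal L\,\partial_zw_j-\sigma\psi_j=\sum_i\partial_zE_{ij}F_i$. Since $\kappa=0$ is held fixed, $\partial_zw_j$ is bounded and its $x$-derivative vanishes at infinity. Pairing with $\psi_i$ gives $\partial_zE_{12}=\partial_zE_{21}=-\int\phi\phi'\,dx=-\rho/2$.

So $\det E$ is analytic in $(z^2,\kappa)$. It equals $\frac14\mathcal T\rho\kappa^3+O(\kappa^4)$ at $z=0$, and its $z^2$-derivative at the origin is $-\rho^2/4$. By the implicit function theorem,

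$$\det E=-\tfrac14\rho^2\,[1+O(|\kappa|+|z|^2)]\,\Delta,\qquad\Delta=z^2-\kappa^3b(\kappa),$$

with $b$ real analytic and $b(0)=\beta^2$. Therefore

$$R=\frac{Z_e+zZ_o}{\Delta}, \tag{S10}$$

where $Z_e$ and $Z_o$ are analytic in $(z^2,\kappa)$. Locally uniformly in $x$,

$$Z_e=-\frac2\rho\,\kappa\,\psi_1\ell_1+O(|\kappa|^2+|z|^2),\qquad Z_o=-\frac2\rho(\psi_1\ell_2+\psi_2\ell_1)+O(|\kappa|+|z|^2). \tag{S11}$$

Fix $z_0$ so small that these formulas hold for $|z|\le2z_0$ and $k\le k_0$, where $k_0$ is small enough that $\Omega\le z_0/2$.

*The gap $|z|\le\Omega$.* As $z^2$ increases from $0$ to $\Omega^2$, the parameter $\kappa$ decreases from $k$ to $0$. So $\Delta$ increases strictly from a negative value to $\Omega^2$, and it has exactly one zero $z^2=\omega^2$. Inserting $z^2=\kappa^3b(\kappa)$ into Eq. (S9) gives $k^2=\kappa^2+O(\kappa^3)$. Thus $\kappa=k+O(k^2)$ and $\omega/k^{3/2}$ are analytic in $k$, which proves Eq. (6). At the zero, $J=d\Delta/d(z^2)$, taken at fixed $\varepsilon$, equals $1+O(k)$ and is also analytic in $k$.

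*The continuum $\Omega<|z|\le2z_0$.* Here $\kappa=\mp ip$, where $p^2$ is $z^2-\Omega^2$ times a smooth positive function. In particular $|\Delta|\ge z^2/2$ if $z_0$ is small. Put the two boundary values of Eq. (S10) over the common denominator $|\Delta|^2$. The numerator is odd in $p$ and vanishes to third order in $(z,p)$. Hence

$$\nu=p\,B(z,p^2)/|\Delta|^2,\qquad B\text{ analytic},\quad B=O(z^2+p^2).$$

It follows that

$$|\partial_z^j\nu|\le C|z|^{-3/2}(|z|-\Omega)^{1/2-j},\qquad j=0,1,2. \tag{S12}$$

**Lemma 3.** *Let $F\in C_c^\infty$, $|x|\le D$, $0<k\le k_0$, $t\ge1$ and $0<s\le3/2$. With $Z_e,Z_o$ evaluated at the zero of $\Delta$,*

$$U_\varepsilon(t)F=J^{-1}\Big[iZ_e\frac{\sin\omega t}\omega-Z_o\cos\omega t\Big]\sigma F+O\big((kt)^{-s}\big). \tag{S13}$$

*The constant depends on $s$, $D$, the support of $F$ and finitely many of its derivatives.*

*Proof.* Evaluation at $x$ is continuous on $H^1$. So $(U_\varepsilon(t)F)(x)$ is the Fourier transform of a finite measure whose Stieltjes transform is $(R\sigma F)(x)$. We have shown that this transform has continuous boundary values except for simple poles at $\pm\omega$. The measure therefore consists of two atoms and the density $\nu/(2\pi i)$ on $|z|>\Omega$. The residues of Eq. (S10) give the first term of Eq. (S13).

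Split $\int e^{-izt}\nu\,dz$ with the cutoff $\chi(|z|/z_0)$. In the low-frequency part put $\tau=|z|-\Omega$. Since $|z|^{-3/2}\le\Omega^{-s}\tau^{s-3/2}$, Eq. (S12) gives $|\partial_z^j\nu|\le C\Omega^{-s}\tau^{s-1-j}$.

Insert the partition $\chi(t\tau)+[1-\chi(t\tau)]$. Estimate the first piece directly, and integrate the second by parts twice. Each piece is $O((\Omega t)^{-s})$, and $\Omega\ge ck$.

For the high-frequency part, subtract the value of $\nu$ at each particle threshold times a smooth bump. The same splitting, now with Eq. (S8), gives $O(t^{-3/2})$. ∎

## IV. Proof of the healing law

It suffices to consider small $\delta$ and large $t$. Let $|x|\le D$ and $|y|\le Dt^{2/3}$, and set

$$k_1=t^{-1/3+\delta},\qquad k_2=t^{-2/3+\delta}.$$

*Short waves.* In Eq. (S6) we have $\Lambda\le Ct^{1-\delta}$. So $w^>$ decays faster than any power of $t$, uniformly in $x\in\mathbb R$.

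*Long waves, continuum part.* For $k\le2k_1$ apply Lemma 3 to $F=\hat w_0(\cdot,\mathbf k)$. If $n=1$, take $s=1-\delta$. The error term then integrates over $\mathbf k$ to $O(t^{-1+\delta})$. If $n=2$, take $s=3/2$, which gives $O(t^{-3/2}k_1^{1/2})=O(t^{-5/3+\delta})$.

*Long waves, ripplon part.* This is a sum of two integrals with phases $\mathbf k\cdot y\pm\omega t$. The $j$th radial derivatives of their amplitudes are $O(k^{-1/2-j})$. For $k\ge k_2$ we have $t\omega'(k)\gg|y|$, so each radial integration by parts gains a factor $C(tk^{3/2})^{-1}\le Ct^{-3\delta/2}$.

We may therefore replace $\chi(k/k_1)$ by $\chi(k/k_2)$, with a rapidly decaying error. The same argument shows that the integrals in Eq. (3) converge as limits of smoothly truncated integrals, and that $\chi(k/k_2)$ may be inserted in them.

For $k\le2k_2$ we use Eq. (S11), the relation $\omega t=\beta k^{3/2}t+O(tk^{5/2})$, and

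$$\ell_1(\sigma\hat w_0)=-\frac{iP}2+O(k),\qquad\ell_2(\sigma\hat w_0)=\frac M2+O(k).$$

The first term of Eq. (S13) becomes

$$\frac1\rho\Big[M\cos(\beta k^{3/2}t)-P\,\frac{\sin(\beta k^{3/2}t)}{\beta k^{1/2}}\Big]\psi_1-\frac{iP}\rho\cos(\beta k^{3/2}t)\,\psi_2+O(k^{1/2}+tk^2).$$

The explicit terms integrate to $-h\psi_1+i\theta\psi_2$. The remainder integrates to

$$O\big(k_2^{n+1/2}+tk_2^{n+2}\big)=O\big(t^{-(2n+1)/3+4\delta}\big).$$

Renaming $\delta$ proves Eq. (4).

*Values at the center.* Substitute $\tau=\beta k^{3/2}t$ in Eq. (3), and use the regularized integral $\int_0^\infty\tau^{q-1}e^{i\tau}d\tau=\Gamma(q)e^{i\pi q/2}$. This gives

$$n=1:\quad\mathcal S(1,0)=\frac{\Gamma(1/3)}{3\pi\beta^{4/3}},\qquad\mathcal C(1,0)=\frac{\Gamma(2/3)}{3\pi\beta^{2/3}},$$

$$n=2:\quad\mathcal S(1,0)=\frac1{3\pi\beta^2},\qquad\mathcal C(1,0)=-\frac{\Gamma(4/3)}{6\pi\beta^{4/3}} .$$

Repeated integration by parts shows that both profiles are smooth in $y$. Equation (5) and the sharpness of the rates follow.

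*Uniform decay in 3D.* For $|y|\le t^{2/3}$, the part $w^>$ is negligible. By Eq. (S2), the remaining part is bounded in $H^1(dx)$ by

$$C\int_{k\le2k_1}k^{-1}d\mathbf k\le Ct^{-1/3+\delta}.$$

For $|y|\ge t^{2/3}$, perform the angular integral first, since $U_\varepsilon$ depends only on $k$. Stationary phase on the circle bounds that integral in $H^1(dx)$ by $C_N(k|y|)^{-1/2}(1+k)^{-N}$. Equation (S2) then gives $\|w(t,\cdot,y)\|_{H^1}\le C|y|^{-1/2}\le Ct^{-1/3}$. This completes the proof of Theorem 1. ∎

## V. Nonlinear estimates

Equation (1) reads $i\partial_tw=Aw+\mathcal N(w)$, where $\mathcal N$ is a pointwise function of $\phi$, $u$ and $v$. Write $U(t)=e^{-itA}$.

*Proof of Theorem 3(a).* Norms here are taken on $\mathbb R^d$. Let $\mathcal A=\mathcal L-\frac12\nabla_y^2\ge0$. Along the linear flow, $\mathcal E=\|\mathcal A^{1/2}w\|^2$ is conserved, and

$$\big|\partial_t\|w\|^2\big|\le2\|\mathcal A^{1/2}\sigma w\|\,\mathcal E^{1/2}\le C(\mathcal E^{1/2}+\|w\|)\,\mathcal E^{1/2}.$$

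Hence $\|U(t)\|_{H^1\to H^1}\le C(1+|t|)$. Since $U(t)^*=\sigma U(-t)\sigma$, the same bound holds on $H^{-1}$, and by interpolation on $L^2$.

Because $a_0>1/2$, the map $\Psi\mapsto f(|\Psi|^2)\Psi$ is $C^2$. So for $|w|\le1$,

$$|\mathcal N|\le C|w|^2,\qquad|\partial_t\mathcal N|\le C|w|\,|\partial_tw| .$$

Also $H^2\subset L^\infty$ for $d\le3$. As in Kato's $H^2$ theory [15], a local solution exists and continues while $\|w\|_{H^2}+\|\partial_tw\|$ stays bounded.

The linear solution has this norm at most $C_1\alpha(1+t)$. Suppose that the nonlinear solution has it at most $2C_1\alpha(1+t)$, and let $r$ be their difference. Duhamel's formula and its time derivative give

$$\|r\|+\|\partial_tr\|\le C\alpha^2(1+t)^4 .$$

The equation $Ar=i\partial_tr-\mathcal N(w)$ gives the same bound for $\|r\|_{H^2}$. This improves the assumed bound as long as $\alpha(1+t)^3$ is small, and Eq. (7) follows by continuity. ∎

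*Proof of Theorem 3(b).* Now $n\ge6$. Put $p=2n/(n-2)$ and $p'=2n/(n+2)$. We use the uniform Sobolev inequality of Kenig, Ruiz and Sogge [16]: for $n\ge3$,

$$\|\varphi\|_{L^p(\mathbb R^n)}\le C\|(\nabla^2+\zeta)\varphi\|_{L^{p'}(\mathbb R^n)},\qquad\text{with }C\text{ independent of }\zeta\in\mathbb C. \tag{S14}$$

The reversed order of space and time norms, and the use of dispersion in only some variables, follow Ref. [17].

Let $\mathcal H=H^1_tL^2_x\cap L^2_tH^2_x$ on $\mathbb R_t\times\mathbb R_x$. Its Fourier weight $1+|z|+\xi^2$ is subadditive up to a constant and has a square-integrable inverse. So $\mathcal H$ is an algebra of continuous functions vanishing at infinity.

*Linear estimate.* We claim that the retarded solution $w=-i\int_{-\infty}^tU(t-t')F(t')\,dt'$ obeys

$$\|w\|_{L^p_y\mathcal H}\le C\|F\|_{L^{p'}_y\mathcal H}. \tag{S15}$$

By density we may take $F$ smooth and compactly supported in $(t,x)$, with its $y$-Fourier transform in $C_c^\infty(\mathbb R^n\setminus0)$. For each $y$, Lemma 1 shows that $w$ decays rapidly in $t$. By Eq. (S5), its Fourier transform in time is

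$$\tilde w(z)=-\lim_{\tau\downarrow0}\big(H_z-\tfrac12\nabla_y^2-i\tau\operatorname{sgn}z\big)^{-1}\sigma\tilde F(z),\qquad z\in\mathbb R\setminus0 .$$

For real $z$, the operator $H_z$ is self-adjoint on $L^2(dx)$, even though $A$ is not self-adjoint on $L^2$. Diagonalize $H_z$ and apply Eq. (S14) at each point of its spectrum. Since $p'\le2\le p$, Minkowski's inequality shows that the resolvent above maps $L^{p'}_yL^2_x$ to $L^p_yL^2_x$, uniformly in $z$ and $\tau$.

This resolvent commutes with $B_z=1+2|z|+H_z\ge1+|z|$. Moreover, $\|B_z\varphi\|$ is equivalent to $\|\varphi\|_{H^2}+|z|\,\|\varphi\|$, uniformly in $z$. Fatou's lemma, Plancherel's theorem in $t$, and Minkowski's inequality in $(z,y)$ now give Eq. (S15).

*Nonlinear estimate.* Let $X=W^{2n,p}_y\mathcal H$ and $Y=W^{2n,p'}_y\mathcal H$, both restricted to functions that vanish for $t<0$. Derivatives in $y$ commute with $A$, so Eq. (S15) holds from $Y$ to $X$. Since $Y\subset L^2_{t,x,y}$, the extended operator is still the Duhamel integral.

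We have $1/p'=1/p+2/n$, and $n/2\ge p$ precisely because $n\ge6$. Thus $W^{n,p}_y\mathcal H\subset L^\infty_y\mathcal H\cap L^{n/2}_y\mathcal H$. The Leibniz rule and Hölder's inequality give $X\cdot X\subset X\cap Y$.

The nonlinearity $\mathcal N$ is a polynomial with no constant or linear term, and its coefficients are smooth in $x$ with bounded derivatives. Hence, on the unit ball of $X$,

$$\|\mathcal N(w)-\mathcal N(w')\|_Y\le C(\|w\|_X+\|w'\|_X)\,\|w-w'\|_X. \tag{S16}$$

*Conclusion.* For large $s$, the standard $H^s$ theory gives a small solution $w_{\rm loc}$ on $0\le t\le1$. Commuting the equation with $y$ twice shows that $(1+|y|^2)w_{\rm loc}$ is small in $H^{s-2}$.

Choose a smooth $\chi_0(t)$ that equals $0$ for $t\le1/3$ and $1$ for $t\ge2/3$, and set

$$F_0=i\chi_0'w_{\rm loc}+\chi_0\,\mathcal N(w_{\rm loc})-\mathcal N(\chi_0w_{\rm loc}).$$

This function is supported in $1/3\le t\le2/3$. It is small in $Y$, by Hölder's inequality and $(1+|y|^2)^{-1}\in L^n(\mathbb R^n)$. By Eqs. (S15) and (S16), the contraction principle gives a small retarded solution $w\in X$ of

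$$i\partial_tw=Aw+\mathcal N(w)+F_0 .$$

For $t\le1$, the function $\chi_0w_{\rm loc}$ solves the same equation. Bounded solutions in $C_tL^2$ are unique by Gronwall's inequality, so the two coincide. Since $F_0=0$ for $t\ge2/3$, the function $w$ continues $w_{\rm loc}$ as a solution of Eq. (1) for all later times.

Finally, $X$ embeds in the continuous functions of $(t,x,y)$ that vanish at infinity. Therefore $\sup_{x,y}|w(t)|$ stays small and tends to zero as $t\to\infty$. ∎
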